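\documentclass[11pt, conference]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\B}[1]{\mathbf{#1}}
\newcommand{\pick}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}

\title{A Short Proof of the Coordination Theorems for the Point-to-Point Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cuff and Schieler determined how a source, a channel input, a channel output, and a reconstruction can be coordinated when the encoder is causal or strictly causal, and they gave an inner bound when it is noncausal. Existing proofs pass an index from block to block and rely on covering, packing, and conditional typicality. Is any of that needed?

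We prove all three results from first principles with one code that has no index and no rate. The encoder samples the description of the present block together with the word for the next block. The decoder repeats the draw from its posterior, with the same random numbers. One product inequality compares the whole transmission with an i.i.d.\ sequence, and the law of large numbers does the rest.
\end{abstract}

\section*{Introduction}
A point-to-point communication system involves four sequences: the source $S^n$, the channel input $X^n$, the channel output $Y^n$, and the reconstruction $\hat S^n$. Cuff and Schieler \cite{cuff11} asked which joint empirical distributions a code can give them. Their main result answers this exactly for causal and strictly causal encoders. For noncausal encoders they obtained an inner bound from hybrid codes \cite{lim10}. Our purpose is to give a simpler proof of these results.

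The code sketched in \cite{cuff11} follows work of Choudhuri, Kim, and Mitra on state communication, presented in full in \cite{choudhuri13}. Each source block is quantized, the quantization index is binned, and the bin index is channel coded in the next block. Le Treust and Bloch \cite{letreust21} give a detailed proof in a more general model. The most economical version we know is that of Le Treust \cite{letreust15} and of Zhao, Le Treust, and Oechtering \cite{zhao26}, which avoids binning by decoding one index from two adjacent output blocks. It still needs a two-layer codebook, a covering lemma, a joint packing lemma, and an argument that the selected words remain typical with the channel output.

We keep the two-block decoding window and discard the indexed codebook. The encoder draws its auxiliary sequences with exactly the desired distribution, so it cannot fail. We then fix one possible history of the entire system and compute the chance that it occurs and is correctly decoded. With the history fixed, the dependence between blocks disappears and this chance is a product. The resulting inequality, (\ref{eq main}) below, replaces all of the lemmas just listed, along with the analysis of error propagation. It applies to the three kinds of encoder at once.

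The sampling rule comes from Li and El Gamal \cite{li18}. Lemma~\ref{lem match} is the finite case of the Poisson matching lemma of Li and Anantharam \cite{li21}, who introduced it as a substitute for covering and packing; the short calculation that proves it is also behind the collision formula of \cite{moulton18}. Bounding the probability of success directly is an idea of Yassaee, Aref, and Gohari \cite{yassaee13}, and Liu and Li \cite{liu24} use Poisson matching to compare actual and ideal distributions in general acyclic networks. What we add is the choice of distributions (\ref{eq p}) and (\ref{eq q}), and the observation that it reduces achievability to (\ref{eq main}). The converse uses the auxiliary variables of \cite{cuff11,choudhuri13}, with the Csisz\'ar sum identity in the telescoping form noted by Kramer \cite{kramer11}. No result from these papers is assumed. We use only basic properties of entropy, the weak law of large numbers, and Carath\'eodory's theorem.

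\section*{Setup}
All alphabets are finite. The source is i.i.d.\ with distribution $P_S$, and the channel $P_{Y|X}$ is memoryless and has no feedback. A code of length $n$ consists of deterministic functions $f_i$ and $g_i$, $1\le i\le n$. The reconstruction is $\hat S_i=g_i(Y^n)$, and the encoder is of one of three kinds:
\begin{itemize}
 \item noncausal: $X_i=f_i(S^n)$;
 \item causal: $X_i=f_i(S^i)$;
 \item strictly causal: $X_i=f_i(S^{i-1})$.
\end{itemize}
We measure distance between distributions by total variation, normalized to be at most one.

\begin{defn}\label{def ach}
For a given kind of encoder, the coordination region $\Ccal$ consists of the distributions $P_{SXY\hat S}$ with the following property. For every $\eps>0$, some code puts the empirical distribution of $(S^n,X^n,Y^n,\hat S^n)$ within $\eps$ of $P_{SXY\hat S}$ with probability greater than $1-\eps$.
\end{defn}

The triangle inequality shows that $\Ccal$ is closed.

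We will often view a conditional distribution $P_{B|A}$ as a \emph{random function}: draw $F(a)\sim P_{B|A=a}$ in advance for every $a$, independently of $A$, and set $B=F(A)$. This is the usual functional representation \cite{elgamal11}. Note that $F$ has finitely many possible values.

\section*{Results}
The following are the three theorems of \cite{cuff11}. In each, $P_S$ and $P_{Y|X}$ are the given source and channel.

\begin{thm}[Noncausal encoder]\label{thm nc}
The region $\Ccal$ contains the $(S,X,Y,\hat S)$-marginal of every distribution
$$P_SP_{U|S}P_{X|SU}P_{Y|X}P_{\hat S|UY}$$
with $I(U;S)\le I(U;Y)$. The same marginals are obtained using only functions $x(s,u)$ and $\hat s(u,y)$.
\end{thm}

\begin{thm}[Causal encoder]\label{thm c}
The region $\Ccal$ equals the set of $(S,X,Y,\hat S)$-marginals of distributions
$$P_SP_UP_{V|SU}P_{X|SU}P_{Y|X}P_{\hat S|UVY}$$
with $I(U,V;S)\le I(U,V;Y)$. The same marginals are obtained using only functions $x(s,u)$ and $\hat s(u,v,y)$.
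\end{thm}

\begin{thm}[Strictly causal encoder]\label{thm sc}
The region $\Ccal$ equals the set of $(S,X,Y,\hat S)$-marginals of distributions
$$P_SP_XP_{V|SX}P_{Y|X}P_{\hat S|VY}$$
with $I(X,V;S)\le I(X,V;Y)$. The same marginals are obtained using only functions $\hat s(v,y)$.
\end{thm}

For the claims about functions, generate $X$ and $\hat S$ by independent random functions $F$ and $G$. Adjoin both to $U$ in Theorem~\ref{thm nc}. Adjoin $F$ to $U$ and $G$ to $V$ in Theorem~\ref{thm c}, and adjoin only $G$ to $V$ in Theorem~\ref{thm sc}. The factorization and the left side of the information inequality are preserved, and the right side cannot decrease.

It is convenient to put the three sets in one form.

\begin{defn}
A \emph{design} is a distribution
$$P_SP_UP_{V|SU}P_{X|SUV}P_{Y|X}P_{\hat S|UVY},$$
where the factor for $X$ must have the form $P_{X|SU}$ if the encoder is causal, and $P_{X|U}$ if it is strictly causal. Its \emph{target} is its $(S,X,Y,\hat S)$-marginal, and its \emph{surplus} is
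$$\Delta=I(U,V;Y)-I(U,V;S).$$
Let $\Rcal$ be the set of targets of designs with $\Delta\ge0$.
\end{defn}

In each case $\Rcal$ is the set in the theorem. For Theorem~\ref{thm c} this is the definition. A distribution in Theorem~\ref{thm nc} becomes a design if we call its auxiliary variable $V$ and take $U$ constant, and one in Theorem~\ref{thm sc} becomes a design if we take $U=X$. In the other direction, use the pair $(U,V)$ as the single auxiliary variable. For Theorem~\ref{thm sc}, note that $X$ is generated from $U$ alone. Hence $X$ is independent of $S$, and $I(X,U,V;S)=I(U,V;S)$, while $I(X,U,V;Y)\ge I(U,V;Y)$.

Finitely many designs can be \emph{mixed}: select one by a random label $T$ independent of $S$, and adjoin $T$ to $U$. The result is a design whose target is the average target. Its surplus is at least the average surplus, because
\begin{align*}
I(T,U,V;S)&=I(U,V;S|T),\\
I(T,U,V;Y)&\ge I(U,V;Y|T).
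\end{align*}

It remains to prove that $\Rcal\subset\Ccal$ for every kind of encoder, and that $\Ccal\subset\Rcal$ for the two causal kinds.

\section*{Example}
A special case, not needed for the proof, shows how the code works. Let the source be $\text{Bern}(\alpha)$ and the channel be $\text{BSC}(\beta)$. Take $U=X$ uniform and independent of $S$, and $V=\hat S=S$. This design is strictly causal, with $\Delta=1-h(\alpha)-h(\beta)$, where $h$ is the binary entropy function.

Make a table with a row for each source word $\B s$ and a column for each input word $\B x$, both of length $m$, and fill it with independent exponential random variables. After seeing a source block, the encoder finds the smallest entry in that row and sends the name of its column during the next block. On receiving $\B y$, the decoder divides each entry by $P(\B s)P(\B x|\B y)$ and finds the smallest result in the whole table.

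The encoder gives the true pair weight $2^{-m}$. The decoder typically gives it weight about $2^{-m(h(\alpha)+h(\beta))}$. We will see that they agree with high probability when the ratio of these weights, here about $2^{-m\Delta}$, is small.

\section*{Achievability}
A \emph{table} on a finite set is a family $Z(w)$ of independent exponential random variables of mean one, indexed by the set. Given a distribution $p$ on the set, the table returns
$$\pick{p}=\arg\min_w \frac{Z(w)}{p(w)}.$$
Division by zero gives $\infty$, and ties, which have probability zero, are broken in a fixed order.

\begin{lem}[Matching \cite{li21}]\label{lem match}
Let $p$ and $q$ be distributions with $p(w),q(w)>0$. Then $\Pbb[\pick p=w]=p(w)$, and
$$\Pbb[\pick p=\pick q=w]\ \ge\ \frac{p(w)}{1+p(w)/q(w)}.$$
\end{lem}
\begin{proof}
Put $c(z)=\max\{p(z)/p(w),\,q(z)/q(w)\}$, so that $c(w)=1$. Apart from ties, both queries return $w$ exactly when $Z(z)>c(z)Z(w)$ for all $z\ne w$. This has probability
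$$\int_0^\infty e^{-t}\prod_{z\ne w}e^{-c(z)t}\,dt=\frac1{\sum_z c(z)}.$$
The sum is at most $1/p(w)+1/q(w)$, and it equals $1/p(w)$ when $q=p$.
\end{proof}

\emph{The code.} Fix a design with $\Delta\ge0$, and use $k\ge2$ blocks of length $m$. Bold letters denote blocks. An expression such as $P(\B v|\B s,\B u)$ denotes the $m$-fold product of the design's conditional distribution, which is chosen arbitrarily where the condition has probability zero.

The encoder and decoder share a word $\B U_1\sim P(\B u)$ and $k$ tables on $\Vcal^m\times\Ucal^m$, all independent. For $b=1,\dots,k$, the encoder uses table $b$ to draw $(\B V_b,\B U_{b+1})=\pick{p_b}$, where
\begin{equation}\label{eq p}
p_b(\B v,\B u)=P(\B v|\B S_b,\B U_b)\,P(\B u).
\end{equation}
It produces $\B X_b$ from $(\B S_b,\B U_b,\B V_b)$ symbol by symbol, according to the design. The word $\B U_{k+1}$ is not used.

The decoder starts from $\hat{\B U}_1=\B U_1$. For $b=1,\dots,k-1$, it uses table $b$ to draw $(\hat{\B V}_b,\hat{\B U}_{b+1})=\pick{q_b}$, where
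\begin{equation}\label{eq q}
q_b(\B v,\B u)=P(\B v|\hat{\B U}_b,\B Y_b)\,P(\B u|\B Y_{b+1}).
\end{equation}
It produces $\hat{\B S}_b$ from $(\hat{\B U}_b,\hat{\B V}_b,\B Y_b)$ symbol by symbol, according to the design. The last block $\hat{\B S}_k$ is a fixed word.

We realize each symbol-by-symbol step, including each channel use, by its own independent random function. Fixing $\B U_1$, the tables, and the random functions of the encoder and decoder leaves a deterministic code. Since $\B U_b$ depends only on source blocks before $b$, this code is causal when the factor for $X$ is $P_{X|SU}$, and strictly causal when it is $P_{X|U}$.

\emph{The inequality.} A \emph{history} $\omega$ lists values $(\B s_b,\B u_b,\B v_b,\B x_b,\B y_b)$ for $b\le k$ and $\hat{\B s}_b$ for $b<k$. If the symbols were drawn i.i.d.\ from the design, it would have probability
\begin{align*}
\pi(\omega)={}&\prod_{b\le k}P(\B s_b)P(\B u_b)P(\B v_b|\B s_b,\B u_b)\\
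&\times\prod_{b\le k}P(\B x_b|\B s_b,\B u_b,\B v_b)P(\B y_b|\B x_b)\\
&\times\prod_{b<k}P(\hat{\B s}_b|\B u_b,\B v_b,\B y_b).
\end{align*}
Fix $\omega$ with $\pi(\omega)>0$. Let $A_\omega$ be the event that the system follows $\omega$ and $(\hat{\B V}_b,\hat{\B U}_{b+1})=(\B v_b,\B u_{b+1})$ for all $b<k$.

Substitute the values in $\omega$ into (\ref{eq p}) and (\ref{eq q}), with $\B u_b$ for $\hat{\B U}_b$. Now $p_b$ and $q_b$ are nonrandom. Following the operations in order, we see that $A_\omega$ occurs exactly when all of the following hold:
\begin{itemize}
 \item the source and $\B U_1$ take their values in $\omega$;
 \item each random function maps its input in $\omega$ to its output in $\omega$;
 \item each table $b<k$ has $\pick{p_b}=\pick{q_b}=(\B v_b,\B u_{b+1})$;
 \item in table $k$, the first component of $\pick{p_k}$ is $\B v_k$.
\end{itemize}
These conditions concern independent objects, so their probabilities multiply. By Lemma~\ref{lem match}, table $b<k$ contributes at least $P(\B v_b|\B s_b,\B u_b)P(\B u_{b+1})/(1+r_b)$, where
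$$r_b=\frac{P(\B v_b|\B s_b,\B u_b)\,P(\B u_{b+1})}{P(\B v_b|\B u_b,\B y_b)\,P(\B u_{b+1}|\B y_{b+1})},$$
and table $k$ contributes $P(\B v_k|\B s_k,\B u_k)$. The first two conditions supply the remaining factors of $\pi(\omega)$. Therefore
\begin{equation}\label{eq main}
\boxed{\ \Pbb[A_\omega]\ \ge\ \pi(\omega)\prod_{b<k}\frac1{1+r_b}.\ }
\end{equation}

\emph{Positive surplus.} Suppose that $\Delta>0$, and let $m\to\infty$ with $k$ fixed. Under $\pi$, the quantity $\log r_b$ is a sum of $m$ bounded i.i.d.\ terms. Since $U$ is independent of $S$, each term has mean
\begin{align*}
&H(V|U,Y)+H(U|Y)-H(V|S,U)-H(U)\\
&\qquad=H(U,V|Y)-H(U,V|S)=-\Delta.
\end{align*}
By the law of large numbers, $r_b\to0$ in $\pi$-probability. Let $\Tcal$ be the set of histories in the support of $\pi$ for which the empirical distribution of $(S,X,Y,\hat S)$ over the first $k-1$ blocks is within $1/k$ of the target. The law of large numbers also gives $\pi(\Tcal)\to1$. The events $A_\omega$ are disjoint, so summing (\ref{eq main}) yields
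$$\Pbb\Big[\bigcup_{\omega\in\Tcal}A_\omega\Big]\ \ge\ \Ebb_\pi\Big[1_{\Tcal}\prod_{b<k}\frac1{1+r_b}\Big]\ \to\ 1.$$
On this union, the empirical distribution over all $k$ blocks is within $2/k$ of the target. Given $\eps>0$, take $k\ge2/\eps$, and then $m$ so large that the union has probability greater than $1-\eps$. Some realization of the code does at least as well as the average, so the target is in $\Ccal$.

\emph{Zero surplus.} Suppose that $\Delta=0$. We use the usual distinction between positive and zero capacity (compare \cite{letreust17}). If $P_{Y|X=x}$ depends on $x$, the design with $U=X$ uniform and $V,\hat S$ constant has surplus $I(X;Y)>0$. Mixing it into our design with weight $\lambda>0$ makes the surplus positive. Let $\lambda\to0$ and recall that $\Ccal$ is closed.

Otherwise $(U,V)$ is independent of $Y$, and $\Delta=0$ makes it independent of $S$ as well. For every history with $\pi(\omega)>0$, both $p_b$ and $q_b$ then equal $P(\B v|\B u_b)P(\B u)$. The first part of Lemma~\ref{lem match} now gives $\Pbb[A_\omega]=\pi(\omega)$, and we sum over $\Tcal$ as before. This proves $\Rcal\subset\Ccal$.

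\section*{Converse}
Take a causal or strictly causal code of length $n$, and put
$$U_i=S^{i-1},\qquad V_i=Y_{i+1}^n.$$
We first check that the distribution of $(S_i,U_i,V_i,X_i,Y_i,\hat S_i)$ is a design. The variable $U_i$ is independent of $S_i$. The input $X_i$ is a function of $(S_i,U_i)$, and of $U_i$ alone in the strictly causal case. If $x^i$ denotes the inputs determined by $s^i$, then
$$P(y^i|s^i,y_{i+1}^n)=\prod_{j\le i}P_{Y|X}(y_j|x_j),$$
because this holds when we condition on $(s^n,y_{i+1}^n)$, and the right side does not involve $s_{i+1}^n$. This gives the factor for $Y_i$. It also shows that the conditional distribution of $Y^{i-1}$ given $(S_i,U_i,V_i,X_i,Y_i)$ depends only on $U_i$, which gives the factor for $\hat S_i=g_i(Y^{i-1},Y_i,V_i)$.

Next let $a_i=H(S^i,Y_{i+1}^n)$ for $0\le i\le n$. Then $H(U_i,V_i,S_i)=a_i$ and $H(U_i,V_i,Y_i)=a_{i-1}$, so the $i$th design has surplus
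$$\Delta_i=H(Y_i)-H(S_i)+a_i-a_{i-1}.$$
Since $a_n=\sum_iH(S_i)$ and $a_0=H(Y^n)$,
$$\sum_{i=1}^n\Delta_i=\sum_{i=1}^nH(Y_i)-H(Y^n)\ \ge\ 0.$$
The uniform mixture of these $n$ designs thus has nonnegative surplus. Its target is the expected empirical distribution of the code. If the code meets Definition~\ref{def ach} for $P_{SXY\hat S}$ and $\eps$, this target is within $2\eps$ of $P_{SXY\hat S}$. Hence $\Ccal$ lies in the closure of $\Rcal$.

Finally, we show that $\Rcal$ is closed, by the standard reduction of alphabets \cite{elgamal11}. Carath\'eodory's theorem says that a convex combination of points in a $d$-dimensional affine space is a convex combination of at most $d+1$ of them. Let $d$ be the size of the alphabet of $(S,X,Y,\hat S)$. Given a design, associate with each pair $(u,v)$ of positive probability the point
$$\big(P_{SXY\hat S|u,v},\ H(S|u,v)-H(Y|u,v)\big).$$
These points lie in a $d$-dimensional affine space. Their average determines the target, and it also determines
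$$\Delta=H(Y)-H(S)+H(S|U,V)-H(Y|U,V).$$
Keep every $P_{SXY\hat S|u,v}$ fixed. For each $u$, replace $P_{V|U=u}$ by a distribution on at most $d+1$ values with the same conditional average. Then replace $P_U$ by a distribution on at most $d+1$ values with the same overall average. The factors for $X$, $Y$, and $\hat S$ are unchanged, and $P_{S|U=u}=P_S$ still holds. We obtain a design with the same target and surplus in which $U$ and $V$ each take at most $(d+1)^2$ values.

On fixed alphabets, the factors of a design range over a compact set, and the target and surplus depend continuously on them. So $\Rcal$ is compact, and $\Ccal\subset\Rcal$. This completes the proof of all three theorems.

\section*{Summary}
The coordination theorems of Cuff and Schieler can be proved without rates, bins, or typicality lemmas. Causality requires only that $U$ be drawn one block early. After that shift, the encoder and decoder sample the same pair of words from the same table, and the information constraint says that the decoder's log-probability for the true pair is, on average, at least the encoder's. In the converse, the same surplus is nonnegative because a sum of entropies telescopes.

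\end{document}
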